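\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{clm}{Claim}[section]
\numberwithin{equation}{section}

\title[Conjugates of Magnus subgroups]{A short proof of Collins' theorem\\
on conjugates of Magnus subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ and $N$ be Magnus subgroups of a one-relator group $G$. Collins
proved that $gMg^{-1}\cap N$ is cyclic whenever $g\notin NM$. His proof,
and the later proof of Howie and Short, are long inductions with many cases.

We give a short direct proof, which treats groups with and without torsion
together. After the 2-cells of the Cayley complex have been ordered, it
consists of one Euler characteristic count and one argument with a shortest
path. Collins' description of $M\cap N$ is obtained as a by-product.
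\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $G=\langle X : r=1\rangle$ be a one-relator group, with $r$ cyclically
reduced. If a subset $S$ of $X$ leaves out some generator that occurs in
$r$, then the Freiheitssatz \cite{M} says that $S$ freely generates a
subgroup $F(S)$ of $G$. Such subgroups are called \emph{Magnus subgroups}.

Magnus subgroups are the edge groups in the standard splittings of
one-relator groups, so the intersections of their conjugates govern the
actions on the associated trees (see, for example, Linton \cite{L}). These
intersections were determined by Collins in two articles. The result of the
first, \cite{C1}, is the following.

\begin{Thm}[Collins]\label{thm1}
Let $M=F(S)$ and $N=F(T)$ be Magnus subgroups of $G$. Then $M\cap N$ is
either $F(S\cap T)$ or the free product of $F(S\cap T)$ with an infinite
cyclic group.
\end{Thm}

When $g\in NM$, the group $gMg^{-1}\cap N$ is conjugate to $M\cap N$. The
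second article, \cite{C2}, deals with all other $g$, and its result is our
main subject. Throughout, the trivial group counts as cyclic.

\begin{Thm}[Collins]\label{thm2}
Let $M=F(S)$ and $N=F(T)$ be Magnus subgroups of $G$, possibly equal, and
let $g\in G$. If $g\notin NM$, then $gMg^{-1}\cap N$ is cyclic.
\end{Thm}

Some cases are older. Bagherzadeh \cite{Ba} treated $M=N$, Brodski\u{\i}
\cite{Br} treated disjoint $S$ and $T$, and Newman \cite{N} proved that
Magnus subgroups are malnormal when $G$ has torsion. Collins' proof of
Theorem~\ref{thm2} is an induction on the length of $r$. It takes some
thirty pages of analysis of normal forms and also depends on the technical
results of \cite{C1}.

Theorem~\ref{thm1} was extended to one-relator products of locally
indicable groups by Howie \cite{H2}, and Theorem~\ref{thm2} by Howie and
Short \cite{HS}. The latter work is the closest to ours. It uses orderings
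and pictures, takes Brodski\u{\i}'s intersection theorem as an input, and
proceeds by an induction in which pictures are lifted to covering spaces;
the hardest case of the inductive step occupies three sections. In another
direction, Jaikin-Zapirain and Linton \cite{JL} showed that Magnus
subgroups are strongly inert. This bounds the ranks of the intersections,
but does not by itself make them cyclic.

The proof below has no induction and no pictures, and assumes no earlier
result on intersections. Two of its ideas are borrowed. The use of an
ordering to select extremal edges of each 2-cell goes back to Duncan and
Howie \cite{DH} and is central to \cite{HS}. The count in
Section~\ref{sec4} adapts the ``widges and isles'' argument by which Helfer
and Wise \cite{HW} proved that torsion-free one-relator complexes have
nonpositive immersions, a result found independently by Louder and Wilton
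\cite{LW}. What we add is a form of that count for two disjoint trees
(Proposition~\ref{two}), and the shortest path argument (Claim~\ref{short})
which takes the place of the induction.

\section{Structure of the proof of Theorem \ref{thm2}}\label{sec2}

Apart from the Freiheitssatz, we use two classical facts about a nonempty
cyclically reduced word $u$.
\begin{enumerate}
\item[(W)] No proper nonempty subword of $u$ represents the identity in
$\langle X : u=1\rangle$ (Weinbaum \cite{W}).
\item[(O)] If $u$ is not a proper power, then $\langle X : u=1\rangle$ has
a total order invariant under left multiplication. (The group is locally
indicable by Brodski\u{\i} \cite{Br} and Howie \cite{H1}, and hence left
orderable by Burns and Hale \cite{BH}.)
\end{enumerate}

Write $r=w^n$, where $n\ge1$ and $w$ is not a proper power. Fix a left
invariant order on $\bar G=\langle X : w=1\rangle$, and write $\bar k$ for
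the image in $\bar G$ of $k\in G$.

Let $\Gamma$ be the Cayley graph of $G$. It has vertex set $G$, and an edge
labelled $s$ from $k$ to $ks$ for each $k\in G$ and $s\in X$. The group $G$
acts freely on the left, preserving labels. By (W), the path that starts at
$k$ and reads $r$ is an embedded circuit, and this circuit depends only on
the coset $k\langle w\rangle$. For each coset we attach one 2-cell along
this circuit, and we call $\bar k$ its \emph{height}. The resulting complex
$Y$ is simply connected. By a \emph{cell} we mean a closed 2-cell of $Y$.
The group $G$ permutes the cells transitively, with finite stabilisers, and
preserves the relation ``is higher than''.

\medskip
\noindent\textbf{Initial observations}
\begin{enumerate}
\item[(i)] \emph{Each vertex lies on only finitely many cells, and these
have distinct heights.}

If $v$ lies on the cell of $k\langle w\rangle$, then $v=kw^ip$, where $p$
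is a proper, possibly empty, initial segment of $w$. The coset is then
$vp^{-1}\langle w\rangle$ and the height is $\bar v\bar p^{\,-1}$. By (W)
for $w$, different segments $p$ have different images in $\bar G$.
\end{enumerate}

We say that a cell \emph{owns} an edge if it is the lowest of the cells
containing that edge. Ownership is preserved by $G$.

\begin{enumerate}
\item[(ii)] \emph{If the generator $s$ occurs in $r$, then every cell owns
an edge labelled $s$.}

An edge labelled $s$ lies on some cell, so it has an owner by (i), and
every cell is a translate of this owner.

\item[(iii)] \emph{Every nonzero mod $2$ cycle $z$ in $\Gamma$ contains all
the edges owned by some cell.}

As $Y$ is simply connected, $z$ is the mod $2$ sum of the boundaries of a
finite nonempty set of cells. Let $\sigma$ be a highest cell of the set. An
edge owned by $\sigma$ lies on no other cell of the set, since any other
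cell containing it is strictly higher. So the edge occurs in $z$.
\end{enumerate}

Now let $M=F(S)$ and $N=F(T)$ be Magnus subgroups, let $g$ be any element
of $G$, and put $H=gMg^{-1}\cap N$. Let $U$ be the subgraph of $\Gamma$
formed by the vertices in $gM$ and the edges between them with labels in
$S$. Define $V$ in the same way from $N$ and $T$. By the Freiheitssatz, $U$
and $V$ are trees. Both are invariant under $H$, and the next two
observations are immediate.

\begin{enumerate}
\item[(iv)] \emph{$U$ and $V$ are disjoint if and only if $g\notin NM$.}
\item[(v)] \emph{If $k\in G$ carries some vertex of $U$ into $U$, then
$k\in gMg^{-1}$ and $kU=U$. If $k$ carries some vertex of $V$ into $V$,
then $k\in N$ and $kV=V$.}
\end{enumerate}

We need one further result, whose proof is deferred to Section~\ref{sec4}.

\begin{prop}\label{two}
Let $U_1$ and $U_2$ be disjoint nonempty subtrees of $\Gamma$, both
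invariant under a non-cyclic subgroup $L$ of $G$. Then $U_1\cup U_2$
contains all the edges owned by some cell.
\end{prop}

Call a cell \emph{critical} if all the edges it owns lie in $U\cup V$.
There are two cases.
\begin{enumerate}
\item[(2.1)] No cell is critical.
\item[(2.2)] Some cell is critical.
\end{enumerate}
In Case 2.1, Theorem~\ref{thm2} follows at once from (iv) and
Proposition~\ref{two}. Case 2.2 is the subject of the next section.

\section{Case 2.2: some cell is critical}\label{sec3}

Choose generators $a\notin T$ and $c\notin S$ that occur in $r$; we do not
require them to be distinct. Fix a critical cell $\sigma$. By (ii) it owns
an edge $e$ labelled $a$ and an edge $f$ labelled $c$. Since $V$ has no
edge labelled $a$ and $U$ has no edge labelled $c$, we have
\[
e\subset U \quad\text{and}\quad f\subset V .
\]
Every cell has the form $k\sigma$ with $k\in G$, and then owns $ke$ and
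$kf$.

Remove from $U$ the interiors of the edges in the orbit $He$, and call the
components of what remains \emph{pieces}. The pieces are subtrees and are
permuted by $H$.

\begin{clm}\label{piece}
If $U_0$ is a piece, then there is no $k\in G$ for which both $ke$ and $kf$
lie in $U_0\cup V$.
\end{clm}

\begin{proof}
For such a $k$, the labels force $ke\subset U_0$ and $kf\subset V$. Hence
$k\in H$ by (v). But $U_0$ contains no edge of $He$.
\end{proof}

\begin{clm}\label{split}
Let $U_0$ be a piece and let $H_0$ be its stabiliser in $H$. Suppose that
every piece which meets $V$ is an $H$-translate of $U_0$. Then $H=H_0*C$
for some cyclic group $C$.
\end{clm}

\begin{proof}
Since $H$ acts freely on the tree $U$, it is the fundamental group of the
graph $H\backslash U$. The orbit $He$ is a single edge of this graph, and
the pieces are the universal covers of the components of its complement. If
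this edge does not separate, then $H=H_0*C$ with $C$ infinite cyclic.

If it separates, then $H=H_0*C$, where $C$ is the stabiliser of a piece
$U_1$ that is not an $H$-translate of $U_0$. The trees $U_1$ and $V$ are
then disjoint and $C$-invariant. By Claim~\ref{piece}, their union does not
contain all the edges owned by any cell. So $C$ is cyclic by
Proposition~\ref{two}.
\end{proof}

\begin{clm}\label{short}
If $U$ and $V$ are disjoint, then some piece has trivial stabiliser in $H$.
\end{clm}

\begin{proof}
Let $\gamma$ be a shortest edge path in $\Gamma$ from $U$ to $V$. Say it
runs from $x$ to $y$ and has length $d\ge1$. Let $U_0$ be the piece
containing $x$, and suppose that its stabiliser $H_0$ is nontrivial. As $H$
is free, $H_0$ is infinite. Only finitely many cells meet $\gamma$, so we
can choose $h\in H_0$ such that $h\gamma$ meets neither $\gamma$ nor any of
these cells.

The paths $\gamma$ and $h\gamma$ meet $U\cup V$ only at their endpoints.
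Together with the arc of $U_0$ from $x$ to $hx$ and the arc of $V$ from $y$
to $hy$, they therefore form an embedded circuit. By (iii), this circuit
contains $ke$ and $kf$ for some $k\in G$. The cell $k\sigma$ does not meet
both $\gamma$ and $h\gamma$. In view of the labels of $e$ and $f$, there is
thus a path $\delta\in\{\gamma,h\gamma\}$ such that
\[
ke\subset U_0\cup\delta \quad\text{and}\quad kf\subset V\cup\delta .
\]

The tree $kU$ meets $\delta$: either its edge $ke$ lies on $\delta$, or
$ke\subset U$ and then $kU=U$ by (v). In the same way $kV$ meets $\delta$.
But the distance between $kU$ and $kV$ is $d$, which is the whole length of
$\delta$. So they meet $\delta$ only at opposite endpoints, and neither
contains an edge of $\delta$. It follows that $ke\subset U_0$ and
$kf\subset V$, contrary to Claim~\ref{piece}.
\end{proof}

Suppose now that $g\notin NM$. By (iv) no piece meets $V$, so
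Claim~\ref{split} applies to the piece given by Claim~\ref{short}, and
shows that $H$ is cyclic. This proves Theorem~\ref{thm2}, subject to
Proposition~\ref{two}.

\section{Technical results}\label{sec4}

Let $U_1$, $U_2$ and $L$ be as in Proposition~\ref{two}. The group $L$ acts
freely on a tree, so it is free, and after passing to a subgroup we may
assume that it has rank two. Choose a finite subtree of $U_i$ containing a
vertex and its images under the two generators of $L$. The $L$-translates
of this subtree have connected union, and we may replace $U_i$ by that
union. Thus we may assume that the graphs $\Delta_i=L\backslash U_i$ are
finite.

Being torsion-free, $L$ acts freely on $Y$. The quotient $Z=L\backslash Y$
contains $\Delta_1$ and $\Delta_2$ as disjoint subgraphs. Each inclusion
$\Delta_i\to Z$ induces an isomorphism of fundamental groups, because $U_i$
and $Y$ are simply connected. In particular $\chi(\Delta_i)=-1$.

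We first replace $Z$ by a finite complex, using a standard construction in
the manner of Stallings \cite{St}. We refer to the 2-cells of this complex
and of its universal cover as \emph{discs}.

\begin{lem}\label{model}
There are a finite connected $2$-complex $K$ and a combinatorial map
$K\to Z$ with the following properties.
\begin{enumerate}
\item[\rm(a)] The inclusion $\Delta_1\sqcup\Delta_2\to Z$ lifts to $K$, so
that $\Delta_1$ and $\Delta_2$ may be regarded as disjoint subgraphs
of $K$.
\item[\rm(b)] The group $\pi_1K$ is infinite, and $\chi(K)\ge-1$.
\item[\rm(c)] The induced map of universal covers
$\phi\colon\widetilde K\to Y$ sends distinct discs with a common vertex to
distinct cells.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an edge path $p$ in $Z$ from a base vertex in $\Delta_1$ to a vertex
of $\Delta_2$, and loops $q_1,q_2$ at the latter vertex that generate
$\pi_1\Delta_2$. Each $pq_jp^{-1}$ is homotopic in $Z$ to a loop in
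$\Delta_1$. In the fundamental group of the 1-skeleton $Z^{(1)}$, it is
therefore the product of an element of $\pi_1\Delta_1$ and finitely many
\emph{lassos} $t(\partial\tau)^{\pm1}t^{-1}$, where $t$ is an edge path and
$\partial\tau$ is the attaching loop of a 2-cell $\tau$ of $Z$. Let
$J\le\pi_1Z^{(1)}$ be generated by $\pi_1\Delta_1$ and the lassos used for
$j=1,2$.

Consider the based covering of $Z^{(1)}$ corresponding to $J$. Lift
$\Delta_1$, the path $p$ and the paths $t$ at the base point. Then
$\Delta_2$ lifts at the end of the lift of $p$, and each $\partial\tau$
lifts to a closed loop at the end of the lift of its path $t$. Let
$K^{(1)}$ be the union of all these lifts. It is a finite connected
subgraph of the covering which carries the generators of $J$, so
$\pi_1K^{(1)}=J$. For each $\tau$, and each lift of $\partial\tau$ just
obtained, attach exactly one disc mapping to $\tau$, however many lassos
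give rise to that lift. This defines $K$, and (a) holds.

The discs kill the lassos, so $\pi_1K$ is generated by the image of
$\pi_1\Delta_1$. Hence $b_1(K)\le2$ and $\chi(K)\ge1-b_1(K)\ge-1$. Also
$\pi_1K$ maps onto $\pi_1Z\cong L$. This proves (b).

Suppose that two discs of $\widetilde K$ have a common vertex and the same
image. Their boundaries are lifts of one embedded circuit, passing through
the same vertex. As $\phi$ is locally injective on the 1-skeleton, these
lifts coincide. Only one disc was attached for each lift, so the two discs
are equal. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two}]
Suppose, on the contrary, that every cell owns an edge outside
$U_1\cup U_2$. On each disc $D$ of $\widetilde K$ we can then \emph{mark}
an edge $e_D$ such that $\phi(e_D)$ is owned by $\phi(D)$ and does not lie
in $U_1\cup U_2$. We make these choices equivariantly under $\pi_1K$. This
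is possible because $\pi_1K$ permutes the discs freely, and $L$ preserves
both ownership and $U_1\cup U_2$. By Lemma~\ref{model}(c) and the
definition of ownership,
\begin{equation}\label{up}
\text{if $e_D$ lies on a disc $D'\neq D$, then $\phi(D')$ is strictly
higher than $\phi(D)$.}
\end{equation}
In particular distinct discs have distinct marked edges. By equivariance,
the marked edges project to exactly as many edges of $K$ as there are discs
in $K$.

Delete from $K$ the interiors of these edges and of all the discs. The
graph that remains has Euler characteristic $\chi(K)\ge-1$, and it contains
$\Delta_1\sqcup\Delta_2$. The one or two components containing $\Delta_1$
and $\Delta_2$ have total first Betti number at least $4$, so they
contribute at most $-2$ to the Euler characteristic. Some other component
must therefore be a tree. Lift it to a finite tree $Q\subset\widetilde K$.

Let $E$ be the set of edges of $\widetilde K$ with exactly one endpoint in
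$Q$. Every edge of $E$ is marked. Since $\widetilde K$ is connected,
infinite and locally finite, $E$ is nonempty and finite. Choose $e_D\in E$
for which the height of $\phi(D)$ is least. The boundary of $D$ is an
embedded circuit. It leaves $Q$ along $e_D$, so it returns along a
different edge $e_{D'}\in E$. Then $D'\ne D$ and $e_{D'}$ lies on $D$, so
by \eqref{up} the cell $\phi(D)$ is strictly higher than $\phi(D')$. This
contradicts the choice of $D$.
\end{proof}

The proof of Theorem~\ref{thm2} is now complete.

\section{Final remarks}\label{sec5}

Claims \ref{piece} and \ref{split} do not require $U$ and $V$ to be
disjoint, and they also yield Collins' first theorem.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $g=1$, so that $H=M\cap N$, and put $P=F(S\cap T)$. For $h\in H$, let
$z_h$ be the mod $2$ sum of the arcs from $1$ to $h$ in $U$ and in $V$. If
$z_h=0$, then the two arcs have the same edges, so $h\in P$. Suppose that
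$H\ne P$. Then some $z_h$ is nonzero, and (iii) gives a critical cell. We
use the notation of Section~\ref{sec3}.

Let $U_0$ be the piece containing $1$, with stabiliser $H_0$. A path with
labels in $S\cap T$ has no edge labelled $a$, so $P\le H_0$. Conversely, if
$h\in H_0$, then $z_h$ lies in $U_0\cup V$. By (iii) and Claim~\ref{piece}
we have $z_h=0$, so $h\in P$. Thus $H_0=P$.

The common vertices of $U$ and $V$ are the elements of $H$, so every piece
meeting $V$ is an $H$-translate of $U_0$. Claim~\ref{split} now gives
$H=P*C$ with $C$ cyclic. Since $C$ is a nontrivial subgroup of a free
group, it is infinite.
\end{proof}

If $r$ is a proper power, then Case 2.2 does not arise. Indeed, a critical
cell $\sigma$ would be stabilised by a nontrivial element $k$ of finite
order. Then $\sigma$ would own $ke$ and $kf$, giving $ke\subset U$ and
$kf\subset V$, and (v) would place $k$ in the free group $H$. The proof
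above therefore also recovers the result of \cite{C1} that
$M\cap N=F(S\cap T)$ when $G$ has torsion.

Finally, our argument uses the fact that Magnus subgroups act freely on
trees. We make no claim about the more general one-relator products treated
in \cite{H2} and \cite{HS}.

\end{document}
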